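\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\Mq}{\mathcal{M}_q}
\newcommand{\Cq}{\mathcal{C}_q}
\newcommand{\Xq}{\mathcal{X}_q}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[$GF(q)$-Chordal Matroids]{A short proof of the forbidden-induced-minor theorem for $GF(q)$-chordal matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35, 05C75}

\begin{abstract}
A matroid is $GF(q)$-chordal if it can be assembled from projective geometries over $GF(q)$ using generalized parallel connections across projective geometries. Douthitt and Oxley determined the forbidden induced minors for these matroids. We give a short proof of their theorem that treats all $q$ together. It is modeled on Dirac's proof that minimal separators in chordal graphs are cliques, and its only case analysis takes place in a single plane.
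\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

We use the matroid terminology of \cite{ox1}. Matroids are taken to be simple, so $M/Z$ denotes the simplification of the usual contraction. A graph is \textit{chordal} if all of its induced cycles are triangles. The model for the results in this paper is a theorem of Dirac \cite{dirac}.

\begin{theorem}\label{diracthm}
The chordal graphs form the smallest class that contains the complete graphs and is closed under gluing two graphs along a common clique.
\end{theorem}

Suppose that matroids $M_1$ and $M_2$ have the same restriction $N$ to $E(M_1)\cap E(M_2)$ and that this set is a modular flat of $M_1$. Their \textit{generalized parallel connection across $N$}, written $P_N(M_1,M_2)$, is the matroid on $E(M_1)\cup E(M_2)$ in which a set is a flat exactly when it meets each $E(M_i)$ in a flat of $M_i$. Fix a prime power $q$. Throughout, a \textit{projective geometry} is a matroid isomorphic to $P_r=PG(r-1,q)$ for some $r\geq 0$. Let $\Mq$ be the smallest class that contains the projective geometries and is closed under generalized parallel connections across projective geometries. Its members are called \textit{$GF(q)$-chordal}. They are $GF(q)$-representable \cite{brylawski}.

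The \textit{induced minors} of a matroid are the matroids that arise from it by contracting and by restricting to flats. A \textit{forbidden induced minor} for $\Mq$ is a $GF(q)$-representable matroid outside $\Mq$ whose proper induced minors all lie in $\Mq$. Douthitt and Oxley \cite{do1} proved the next three theorems, the last two being their main results. We give new proofs of all three.

\begin{theorem}\label{closed}
Every induced minor of a member of $\Mq$ is in $\Mq$.
\end{theorem}

\begin{theorem}\label{binary}
The forbidden induced minors for $\mathcal{M}_2$ are $U_{3,4}$ and $M(K_4)$.
\end{theorem}

\begin{theorem}\label{nonbinary}
When $q>2$, the forbidden induced minors for $\Mq$ are $U_{2,3},U_{2,4},\dots,U_{2,q}$ and, if $q$ is even, $U_{3,q+2}$.
\end{theorem}

The parity condition, which was added to the statement in \cite{do2}, reflects Bose's theorem \cite{bose} that $U_{3,q+2}$ is $GF(q)$-representable exactly when $q$ is even.

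The proof in \cite{do1} first eliminates vertical $k$-separations from a forbidden induced minor, using one argument for $k=2$ and another for larger $k$. It then applies the fact that roundness is preserved by contraction. Finally, it analyzes the matroids all of whose single-element contractions are projective geometries, separately for $q=2$ and for $q>2$. The sequels \cite{do2,do3} quote the result, and we know of no other proof. For related notions of chordality in matroids, see Cordovil, Forge, and Klein \cite{cordovil} and Mayhew and Probert \cite{mayhew}.

We replace those three steps by an adaptation of Dirac's argument. If a minimal separator of a graph contains two non-adjacent vertices, then shortest paths joining them on the two sides form a chordless cycle. In a matroid, we take a minimal flat whose contraction is disconnected. If it is not a projective geometry, we contract it to a two-point line, and smallest circuits through this line on the two sides produce $U_{3,4}$.

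Several ingredients have precedents in the work of Douthitt and Oxley. The green-red coloring is taken from \cite{do1}, and the proof of Lemma~\ref{plane} condenses the rank-three case of \cite[Lemma 3.4]{do1}. Smallest circuits are used for vertical $2$-separations in \cite[Lemma 3.1]{do1}, and minimal separations appear, for a different purpose, in \cite[Section 4]{do1}. Our proof of Theorem~\ref{closed} is their induction carried out in a representation. No result of \cite{do1,do2,do3} is assumed here.

\section{Preliminaries}
\label{preliminaries}

In this section, we describe the relevant operations geometrically and prove Theorem~\ref{closed}. We regard a $GF(q)$-representable matroid $M$ as a set of points of some $P_r$. These points are \textit{green} and the remaining points are \textit{red}. We identify the subspaces of $P_r$ with those of $GF(q)^r$ and write $\spn{S}$ for the subspace spanned by $S$. Thus $\cl(S)=\spn{S}\cap E(M)$. By counting points, $M|S$ is a projective geometry if and only if $S=\spn{S}$.

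We shall use the standard facts that $P_N(M_1,M_2)$ has $M_1$ and $M_2$ as restrictions and has rank $r(M_1)+r(M_2)-r(N)$; see \cite{brylawski} or \cite[Section 11.4]{ox1}. The next lemma is also standard, but we include its proof. Its condition is the one that defines linearly joined varieties in \cite{eghp}.

\begin{lemma}\label{glue}
Let $M$ be a restriction of $P_r$ with $E(M)=X\cup Y$. Then $M$ is the generalized parallel connection of $M|X$ and $M|Y$ across a projective geometry if and only if
\begin{equation}\label{joined}
\spn{X}\cap\spn{Y}=X\cap Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=X\cap Y$. If $M$ is such a connection, then $T$ is a subspace of $\spn{X}\cap\spn{Y}$. Both have rank $r(X)+r(Y)-r(M)$, so they are equal.

Now assume (\ref{joined}). Then $T$ is a subspace, so it is a projective geometry and a modular flat of $M|X$. Every flat of $M$ meets $X$ and $Y$ in flats of $M|X$ and $M|Y$. Conversely, let $Z$ be a subset of $E(M)$ with this property. Then $\spn{X}\cap\spn{Z\cap Y}\subseteq T\cap\spn{Z\cap Y}\subseteq Z\cap X$, so the modular law gives
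\[
\spn{X}\cap\spn{Z}=\spn{Z\cap X}+\bigl(\spn{X}\cap\spn{Z\cap Y}\bigr)=\spn{Z\cap X}.
\]
Hence $X\cap\spn{Z}\subseteq Z$. Likewise $Y\cap\spn{Z}\subseteq Z$, so $Z$ is a flat of $M$.
\end{proof}

For a green point $e$, let $\pi$ be the quotient map with kernel $\spn{e}$, and let $\pi(S)$ be the set of images of the points of $S-e$. Then $\pi(E(M))$ represents $M/e$. For all sets $X$ and $Y$ of points with $e\in X$, we have
\begin{equation}\label{project}
\spn{\pi(X)}\cap\spn{\pi(Y)}=\pi\bigl(\spn{X}\cap\spn{Y}\bigr),
\end{equation}
since a vector with the same image as a vector of $\spn{X}$ is itself in $\spn{X}$.

\begin{proof}[Proof of Theorem \ref{closed}]
Let $M\in\Mq$. We show that its restrictions to flats and its single-element contractions are in $\Mq$, by induction on the number of connections used to build $M$. This is clear for projective geometries. Otherwise, $E(M)=X\cup Y$ where (\ref{joined}) holds and the induction hypothesis applies to $M|X$ and $M|Y$.

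For each subspace $W$, the sets $X\cap W$ and $Y\cap W$ satisfy (\ref{joined}) and represent members of $\Mq$. Thus $M|(E(M)\cap W)\in\Mq$ by Lemma~\ref{glue}. Next, take $e$ in $E(M)$, say $e\in X$. By (\ref{project}), the sets $\pi(X)$ and $\pi(Y)$ satisfy (\ref{joined}). The first represents $(M|X)/e$. The second represents $(M|Y)/e$ if $e\in Y$; otherwise $e\notin\spn{Y}$ and it represents $M|Y$. Thus $M/e\in\Mq$ by Lemma~\ref{glue}.
\end{proof}

We call a flat $F$ of $M$ \textit{separating} if $M/F$ is disconnected. Equivalently, $E(M)$ is the union of two sets $X$ and $Y$, each properly containing $F$, such that $X\cap Y=F$ and $r(X)+r(Y)\leq r(M)+r(F)$. We call $X$ and $Y$ \textit{sides} of $F$. The inequality is necessarily an equality, and it says that
\begin{equation}\label{sides}
\spn{X}\cap\spn{Y}=\spn{F}.
\end{equation}
In particular, $Y\cap\spn{X}=F=X\cap\spn{Y}$, so $X$ and $Y$ are proper flats of $M$.

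\section{Characterizing $GF(q)$-chordal matroids}
\label{main}

This section contains the proof of Theorems \ref{binary} and \ref{nonbinary}. Let $\Xq$ consist of $U_{3,q+2}$, the matroids $U_{2,k}$ with $3\leq k\leq q$, and, when $q=2$, the matroid $M(K_4)$. Let $\Cq$ be the class of $GF(q)$-representable matroids with no induced minor in $\Xq$. This class is closed under induced minors, and our task is to show that $\Cq\subseteq\Mq$.

In a member $M$ of $\Cq$, a projective line with at least three green points is \textit{full}, that is, entirely green. A \textit{two-point line} is a flat of $M$ with exactly two elements. We shall twice use the following observation.
\begin{itemize}
\item[$(*)$] \textit{If $\{a,b\}$ is a two-point line of $M$, and $e$ is another element such that no $4$-circuit contains $\{a,b,e\}$, then $\{a,b\}$ is a two-point line of $M/e$.}
\end{itemize}
Indeed, if $\{a,b,w\}$ were a circuit of $M/e$, then $\{a,b,w\}$ or $\{a,b,w,e\}$ would be a circuit of $M$.

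\begin{lemma}\label{plane}
Let $C$ be a $4$-circuit of a matroid $M$ in $\Cq$. Then $\cl(C)$ is either the whole plane $\spn{C}$ or the union of two full lines. In particular, if $C$ contains a two-point line $\{a,b\}$, then $\cl(C)=\spn{a,c}\cup\spn{b,c}$ for some element $c$ not in $\{a,b\}$.
\end{lemma}

\begin{proof}
We work in the plane $\spn{C}$ and let $N=M|\cl(C)$. If there is no full line, then $N\cong U_{3,n}$ for some $n\geq 4$. Its contraction $U_{2,n-1}$ must be a full line, so $N\cong U_{3,q+2}$, a contradiction. Thus there is a full line $L$. At least two points of $C$ avoid $L$. The line $L'$ through them meets $L$ in a third green point $c$, so $L'$ is full.

We may assume that there is a green point $p$ outside $L\cup L'$ and that there is a red point $z$, for otherwise the first assertion holds. Each line through $p$ other than $\spn{p,c}$ meets $L$ and $L'$ in distinct points and so is full. Hence all of the red points are on $\spn{p,c}$. Any other line through $z$ has exactly $q$ green points, which forces $q=2$. But then $z$ is the only red point, so $N\cong M(K_4)$, a contradiction.

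If $C$ contains a two-point line $\{a,b\}$, then $\cl(C)\neq\spn{C}$, and neither of the two full lines contains both $a$ and $b$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{twopoints}
If $M$ is in $\Cq$ and is not a projective geometry, then $M/F\cong U_{2,2}$ for some flat $F$.
\end{lemma}

\begin{proof}
As $E(M)$ is not a subspace, some two green points $a$ and $b$ span a line that is not full, so $\{a,b\}$ is a two-point line. If $r(M)=2$, take $F=\emptyset$. Otherwise, by induction on the rank, it suffices to contract an element so that $\{a,b\}$ remains a two-point line. If some $4$-circuit contains $\{a,b\}$, contract the element $c$ given by Lemma~\ref{plane}. If not, then, by $(*)$, any element outside $\{a,b\}$ will do.
\end{proof}

The next lemma corresponds to finding the chordless cycle in Dirac's argument.

\begin{lemma}\label{hole}
Let $M\in\Cq$, and let $\{a,b\}$ be a separating two-point line with sides $X$ and $Y$. Then one of $M|X$ and $M|Y$ has no circuit containing $\{a,b\}$.
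\end{lemma}

\begin{proof}
Suppose that $\{a,b\}$ is contained in circuits $C\subseteq X$ and $D\subseteq Y$. Among all counterexamples, choose one with $|C|+|D|$ a minimum. Both circuits have at least four elements.

Suppose $|C|>4$ and take $e$ in $C-\{a,b\}$. A $4$-circuit containing $\{a,b,e\}$ would lie in the flat $X$ and could replace $C$. Thus, by $(*)$, the set $\{a,b\}$ is a two-point line of $M/e$. Both $C-e$ and $D$ project to circuits of $M/e$, the latter because $e\notin\spn{Y}$. By (\ref{project}) and (\ref{sides}), the sets $\pi(X)$ and $\pi(Y)$ are sides of $\{a,b\}$ in $M/e$, so we have a smaller counterexample. Hence $|C|=4$ and, by symmetry, $|D|=4$.

By Lemma~\ref{plane}, there are elements $c$ of $X-Y$ and $d$ of $Y-X$ such that
\[
\cl(C)\cup\cl(D)=\spn{a,c}\cup\spn{c,b}\cup\spn{b,d}\cup\spn{d,a}.
\]
Since $d\notin\spn{X}$ and $c\notin\spn{Y}$, the subspace $W=\spn{a,b,c,d}$ has rank four and meets $\spn{X}$ and $\spn{Y}$ in the planes $\spn{C}$ and $\spn{D}$. Thus the green points of $W$ are just the points of the four displayed lines. Choose vectors representing $a,b,c,$ and $d$ as a basis for $W$. The vectors whose coordinates sum to zero form a plane, and the green points of this plane are
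\[
a-c,\qquad c-b,\qquad b-d,\qquad d-a.
\]
These form a $4$-circuit. Hence $M$ has $U_{3,4}$ as a flat, which contradicts Lemma~\ref{plane}.
\end{proof}

\begin{lemma}\label{minimal}
If $M\in\Cq$ and $F$ is an inclusion-minimal separating flat of $M$, then $M|F$ is a projective geometry.
\end{lemma}

\begin{proof}
Suppose not. Lemma~\ref{twopoints}, applied to $M|F$, gives a flat $F'\subseteq F$ with $(M|F)/F'\cong U_{2,2}$. The separating flats of $M/F'$ correspond to the separating flats of $M$ that contain $F'$. Thus, after replacing $M$ by $M/F'$, we may assume that $F$ is a two-point line $\{a,b\}$.

Let $X$ and $Y$ be sides of $F$. By Lemma~\ref{hole}, we may assume that $a$ and $b$ are in different components of $M|X$. Hence $M|X=(M|A)\oplus(M|B)$ with $a\in A$ and $b\in B$. As $X\neq\{a,b\}$, we may also assume that $A\neq\{a\}$. Since $B$ and $Y$ both contain $b$,
\[
r(A)+r(B\cup Y)\leq r(A)+r(B)+r(Y)-1=r(X)+r(Y)-1.
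\]
The last quantity is $r(M)+1$. Therefore $\{a\}$ is a separating flat with sides $A$ and $B\cup Y$, contrary to the minimality of $F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{binary} and \ref{nonbinary}]
We show, by induction on the rank, that each $M$ in $\Cq$ is in $\Mq$. We may assume that $M$ is not a projective geometry. By Lemma~\ref{twopoints}, it has a separating flat. Let $F$ be a minimal one, with sides $X$ and $Y$. By (\ref{sides}) and Lemma~\ref{minimal},
\[
\spn{X}\cap\spn{Y}=\spn{F}=F=X\cap Y.
\]
As $X$ and $Y$ are proper flats, $M|X$ and $M|Y$ are in $\Mq$ by induction. Hence $M\in\Mq$ by Lemma~\ref{glue}.

It remains to check the matroids in $\Xq$. A member of $\Mq$ that is not a projective geometry is a generalized parallel connection of two proper restrictions, so it has a separating flat. A member of $\Xq$ is not a projective geometry and has only connected contractions, so it is not in $\Mq$. On the other hand, each of its proper induced minors is $U_{2,2}$ or a projective geometry, and so is in $\Mq$. Since $\Cq\subseteq\Mq$, the forbidden induced minors for $\Mq$ are precisely the $GF(q)$-representable members of $\Xq$. By Bose's theorem, these are the matroids listed.
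\end{proof}

\section{Dirac's Separator Theorem}

The proof just given and Theorem~\ref{closed} show that $\Cq=\Mq$. Thus Lemma~\ref{minimal} is a counterpart, for $GF(q)$-chordal matroids, of Dirac's theorem that minimal separators in chordal graphs are cliques. We close by noting that, as for graphs, minimality is needed.

Let $v_1,v_2,\dots,v_5$ be a basis of $P_5$, let $L_i=\spn{v_i,v_{i+1}}$, and let $M$ have ground set $L_1\cup L_2\cup L_3\cup L_4$. Then $M\in\Mq$. When $q=2$, this matroid appears in \cite[Section 2]{do2} as a counterexample to a different statement. The flat $\{v_1,v_3,v_5\}$ is not a projective geometry, yet it is separating, with sides $X=L_1\cup L_2\cup\{v_5\}$ and $Y=\{v_1\}\cup L_3\cup L_4$.

Moreover, $(X-v_1,\,Y-\{v_3,v_5\})$ is an exact vertical $4$-separation whose parts have closures $X$ and $Y$. Hence Lemma 3.5 in the arXiv version of \cite{do1}, which is stated for all exact vertical separations, needs an additional hypothesis. The proof in Section~\ref{main} confirms that the main results of that paper are unaffected.

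\end{document}
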